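\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemm}{Lemma}
\newtheorem{defn}{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Geodesics and estimates of 3-braid invariants]
{Geodesics, syllables, and effective estimates of 3-braid invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of J\"oricke's upper and lower bounds for the extremal
length of a pure $3$-braid in terms of the syllables of its word. The constant
$300$ in the upper bound is replaced by $2/\pi$. Up to the factor $\pi$, the
extremal length is the distance between two hyperbolic geodesics. The upper
bound is then the triangle inequality, and the lower bound follows by applying
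one elementary inequality once per syllable. The estimates for conjugacy
classes and for non-pure braids follow as well.
\end{abstract}

\maketitle

\section{Statement of the results}

In this paper we reprove the estimates of J\"oricke \cite{Jo} for the extremal
length of $3$-braids (see also the announcement \cite{Jo3} and the monograph
\cite{Jo1}). In \cite{Jo} the lower bound is obtained by cutting a rectangle
along level curves into pieces that represent syllables. The upper bound is
obtained by quasiconformal gluing of mappings built from elliptic integrals.
We use neither construction. Instead we apply the syllables one at a time to a
geodesic in the hyperbolic plane and follow its distances to two fixed
perpendicular geodesics. Apart from covering spaces, the proof of Theorem
\ref{thm1} needs only the classical modular function, Cauchy's theorem and
elementary hyperbolic geometry.

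The ideas of Section 2 are known. The reduction to the twice punctured plane,
the inequality for mappings of a rectangle into a strip, and the description of
the extremal rectangle in the universal covering are in
\cite[Lemmas 4 and 6, Corollary 2]{Jo}. We prove what we need of them.
Bergweiler and Eremenko \cite{BE} use the corresponding description for annuli,
and bound traces from below in terms of word length by an induction along the
word. A lower bound by a sum of logarithms of exponents is known for closed
geodesics on the modular surface \cite[Lemma 2.1]{BPS}. The mappings $\phi_n$
and the involution $K$ of Section 3 are familiar from even continued fractions
(see e.g.\ \cite{KLL}), and the intervals of Section 4 are used as in Klein's
ping-pong argument. Our contribution is the simultaneous induction for the two
kinds of boundary values, Lemmas \ref{step} and \ref{induction}.

We recall the definitions from \cite{Jo}. Let $C_3(\C)$ be the space of ordered
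triples of distinct complex numbers. The braid group $\mathcal{B}_3$ is the
fundamental group of the space $C_3(\C)/\mathcal{S}_3$ of unordered triples,
with base point $\{-1,0,1\}$. Its standard generators are $\sigma_1,\sigma_2$,
and $\Delta_3$ is the rotation of the base point through the angle $\pi$. Let
$\mathcal{E}_{tr}$ be the set of real triples. Let $\mathcal{E}_{pb}$ be the set
of triples formed by a real number and two non-real conjugate numbers. The
subscripts abbreviate ``totally real'' and ``perpendicular bisector''. A loop
representing a braid $b$ determines a homotopy class $b_{tr}$ of paths with
endpoints in $\mathcal{E}_{tr}$. The same loop multiplied by $i$ determines a
class $b_{pb}$ of paths with endpoints in $\mathcal{E}_{pb}$.

For a rectangle $R=[0,\mathsf{b}]\times[0,\mathsf{a}]\subset\C$, or a translate
of it, put $\lambda(R)=\mathsf{a}/\mathsf{b}$. A mapping on $R$ is called
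holomorphic if it is continuous on $R$ and holomorphic in the interior.

\begin{defn}
Let $\mathsf{h}$ be a homotopy class of paths in a complex manifold $Y$ which
start in a set $E$ and end in a set $E'$. A mapping $R\to Y$ represents
$\mathsf{h}$ if its restriction to each vertical segment running from the lower
to the upper side of $R$ belongs to $\mathsf{h}$. The extremal length
$\Lambda(\mathsf{h})$ is the infimum of $\lambda(R)$ over all holomorphic
mappings $R\to Y$ representing $\mathsf{h}$. For $\alpha\in\{tr,pb\}$ put
$\Lambda_\alpha(b)=\Lambda(b_\alpha)$. The conformal module is
$\mathcal{M}_\alpha(b)=1/\Lambda_\alpha(b)$.
\end{defn}

Modulo $\Delta_3^2$ the pure braid group $\mathcal{PB}_3$ is freely generated
by the classes $a_1,a_2$ of $\sigma_1^2,\sigma_2^2$. So a pure braid determines
a reduced word $w=w_1^{n_1}\cdots w_k^{n_k}$, in which the $w_j$ alternate
between $a_1$ and $a_2$ and all $n_j\ne0$. The word splits uniquely into
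syllables $\mathfrak{s}_1,\dots,\mathfrak{s}_N$, numbered from the left, of two
kinds.
\begin{itemize}
\item[(1)] A \emph{power} is a single term $w_j^{n_j}$ with $|n_j|\ge2$.
\item[(2)] A \emph{run} is a maximal string of one or more consecutive terms
whose exponents are all $+1$ or all $-1$.
\end{itemize}
The runs with one term are the singletons of \cite{Jo}. The degree $d_j$ of
$\mathfrak{s}_j$ is the sum of the absolute values of its exponents. Put
\[
\LL(w)=\sum_{j=1}^N\log(4d_j-1),\qquad \LL_0(w)=\sum_{j=1}^N\log(d_j+1).
\]
Since $4d-1<(d+1)^2$, we have $\LL(w)\le2\LL_0(w)$.

Call $w$ \emph{$tr$-exceptional} if it equals $a_1^n$ or $a_2^n$ for an integer
$n$. Call it \emph{$pb$-exceptional} if it is the identity or a single run.

\begin{thm}\label{thm1}
Let $b$ be a pure $3$-braid with word $w$, and let $\alpha\in\{tr,pb\}$. If $w$
is $\alpha$-exceptional, then $\Lambda_\alpha(b)=0$. Otherwise
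\[
\frac1{2\pi}\LL(w)\le\frac1\pi\LL_0(w)\le\Lambda_\alpha(b)\le\frac2\pi\LL(w).
\]
\end{thm}

This contains Theorem 1 of \cite{Jo}, where the bounds are $\frac1{2\pi}\LL(w)$
and $300\,\LL(w)$. As $3d\le4d-1\le4d$, it also contains the variant used in
\cite{Jo2}, with $\sum\log(3d_j)$ on the left and $\sum\log(4d_j)$ on the right.

For the conjugacy class $\hat b$ of $b$, the extremal length $\Lambda(\hat b)$
is the infimum of $\lambda(A)=2\pi/\log(r_2/r_1)$ over the annuli
$A=\{r_1<|\zeta|<r_2\}$ that have a holomorphic mapping to
$C_3(\C)/\mathcal{S}_3$ in the free homotopy class $\hat b$. A word that is not
conjugate to $a_1^n$, $a_2^n$ or $(a_1a_2)^n$ for any integer $n$ has a
\emph{cyclically syllable reduced} conjugate $w$. This means that for each
$n\geq1$ the syllables of $w^n$ are those of $w$, repeated $n$ times.

\begin{thm}\label{thm2}
Let $b$ be a pure $3$-braid. If its word is conjugate to $a_1^n$, $a_2^n$ or
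$(a_1a_2)^n$, then $\Lambda(\hat b)=0$. Otherwise every cyclically syllable
reduced conjugate $w$ of its word satisfies
\[
\frac1{2\pi}\LL(w)\le\Lambda(\hat b)\le\frac2\pi\LL(w).
\]
\end{thm}

By the Main Theorem of \cite{Jo1} the entropy of $\hat b$ is
$h(\hat b)=\frac\pi2\Lambda(\hat b)$. So, as in \cite{Jo}, this is also an
estimate of the entropy: $\frac14\LL(w)\le h(\hat b)\le\LL(w)$.

Finally, consider a braid
\begin{equation}\label{normal}
b=\sigma_j^k\,b_1\,\Delta_3^{l},\qquad j\in\{1,2\},\quad
k,l\in\mathbb{Z},\quad k\ne0,
\end{equation}
where $b_1$ is a reduced word in $\sigma_1^2,\sigma_2^2$, possibly empty, that
does not begin with $\sigma_j^{\pm2}$. These are all $3$-braids outside
$\langle\Delta_3\rangle$ \cite[Lemma 2]{Jo}. Put $q(k)=k$ for even $k$ and
$q(k)=k-\operatorname{sgn}k$ for odd $k$.

\begin{thm}\label{thm3}
Let $b$ be as in \eqref{normal}, and let $w$ be the word of the pure braid
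$\sigma_j^{q(k)}b_1$. If $b_1$ is empty, then $\Lambda_{tr}(b)=0$. Otherwise
\[
\frac1{2\pi}\LL(w)\le\Lambda_{tr}(b)\le\frac3\pi\LL(w).
\]
\end{thm}

\section{The universal covering of $\C\setminus\{-1,1\}$ and geodesics}

Put $X=\C\setminus\{-1,1\}$, $E_{tr}=(-1,1)$ and $E_{pb}=i\R$. The formula
\[
(z_1,z_2,z_3)=(s-r,\ s+rg,\ s+r)
\]
identifies $C_3(\C)$ biholomorphically with the set $\C\times\C^*\times X$ of
triples $(s,r,g)$. Hence
$\mathcal{PB}_3=\langle\Delta_3^2\rangle\times\pi_1(X,0)$, and $a_1,a_2$ are
the standard counterclockwise loops of $g$ around $-1$ and $1$. For
$w\in\pi_1(X,0)$ and $\alpha,\beta\in\{tr,pb\}$ let ${}_\alpha w_\beta$ be the
class of $w$ among the paths in $X$ from $E_\alpha$ to $E_\beta$. We shall
prove the following statement, which includes mixed boundary values.

\medskip
\noindent{\bf Theorem $1'$.} {\it If $\alpha=\beta$ and $w$ is
$\alpha$-exceptional, then $\Lambda({}_\alpha w_\beta)=0$. In all other cases
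$\LL_0(w)\le\pi\Lambda({}_\alpha w_\beta)\le2\LL(w)$.}
\medskip

We use the usual \emph{lifting principle}. Lift a path from $E$ to $E'$ to a
covering space. Let $\tilde E,\tilde E'$ be the components of the preimages of
$E,E'$ in which the lift starts and ends. Then a mapping of $R$ represents the
class of the path if and only if one of its lifts represents the class of the
lifted path from $\tilde E$ to $\tilde E'$. For one direction, project. For the
other, lift a homotopy from the path to the restriction of the mapping to one
vertical segment, and extend the lift to $R$. The horizontal sides are
connected, so they are mapped into $\tilde E$ and $\tilde E'$.

The next lemma reduces Theorem \ref{thm1} to Theorem $1'$.

\begin{lemm}\label{reduction}
If $b$ is a pure braid with word $w$, then
$\Lambda_\alpha(b)=\Lambda({}_\alpha w_\alpha)$.
\end{lemm}

\noindent{\bf Proof.} Write $b=(\Delta_3^{2n},w)$, and put $\theta_{tr}=1$,
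$\theta_{pb}=i$. The product $\R\times\theta_\alpha\R_{>0}\times E_\alpha$ is a
component of the preimage of $\mathcal{E}_\alpha$ in $C_3(\C)$. By the lifting
principle, a holomorphic mapping representing $b_\alpha$ has a lift $(s,r,g)$
in which $g$ represents ${}_\alpha w_\alpha$. Conversely, given such a $g$ on
$[0,\mathsf{b}]\times[0,\mathsf{a}]$, take $s=0$ and
$r(\zeta)=\theta_\alpha e^{2\pi n\zeta/\mathsf{a}}$. Then $(s,r,g)$ projects to
a mapping representing $b_\alpha$. \hfill$\Box$

\medskip
Let $\HH$ be the upper half-plane, and let $\rho$ denote distance in the
hyperbolic metric $|dz|/\operatorname{Im}z$. Geodesics in $\HH$ are always
complete.

\begin{lemm}\label{rectangle}
The class of paths in $\HH$ from a geodesic $G$ to a geodesic $G'$ has extremal
length $\rho(G,G')/\pi$.
\end{lemm}

\noindent{\bf Proof.} Suppose $\ell=\rho(G,G')>0$. After an automorphism of
$\HH$, $G$ and $G'$ are the half-circles $|z|=1$ and $|z|=e^\ell$. Let a
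holomorphic mapping $F:R\to\HH$ represent the class, and write $\log F=u+iv$
with $0<v<\pi$. Then $u=0$ on the lower side and $u=\ell$ on the upper side.
Cauchy's theorem gives
\[
0=\re\oint_{\partial R}\log F\,d\zeta
=-\ell\,\mathsf{b}+\int_0^{\mathsf{a}}\big(v(iy)-v(\mathsf{b}+iy)\big)\,dy
\le-\ell\,\mathsf{b}+\pi\,\mathsf{a}.
\]
So $\lambda(R)\ge\ell/\pi$. The mapping $-e^{-i\zeta}$ on
$[\delta,\pi-\delta]\times[0,\ell]$ approaches this bound as $\delta\to0$.

Suppose $\ell=0$. If the geodesics meet, take a constant mapping. If not, they
share an endpoint, and we may assume that they are the lines $\re z=0$ and
$\re z=\pm1$. Take $i(2\mathsf{b}\mp\zeta)$ on $[0,\mathsf{b}]\times[0,1]$ and
let $\mathsf{b}\to\infty$. \hfill$\Box$

\medskip
We recall the classical universal covering $P:\HH\to X$ (see
\cite[Section 2]{BE}, where $(P+1)/2$ is described). It maps the ideal triangle
with vertices $\infty,0,1$ conformally onto the upper half-plane, sends these
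vertices to $-1,1,\infty$, and is continued by reflection. The loops $a_1$ and
$a_2$ correspond to the covering transformations $z+2$ and $z/(1-2z)$, that is,
to $\tau$ and $J\tau J$, where
\[
\tau(z)=z+2,\qquad J(z)=-1/z.
\]
Reflection in the unit circle preserves the triangle and interchanges $0$ and
$\infty$. Under $P$ it therefore becomes reflection in $i\R$. It follows that
$P(i)=0$, and that $P$ maps the geodesics
\[
G_{tr}=\{z\in\HH:\re z=0\},\qquad G_{pb}=\{z\in\HH:|z|=1\}
\]
homeomorphically onto $E_{tr}$ and $E_{pb}$.

Let $W$ be obtained from $w$ by substituting $\tau$ for $a_1$ and $J\tau J$ for
$a_2$. The loop $w$ lifts to a path from $i\in G_\alpha$ to $W(i)\in WG_\beta$.
The lifting principle and Lemma \ref{rectangle} give
\begin{equation}\label{distance}
\pi\Lambda({}_\alpha w_\beta)=\rho(G_\alpha,WG_\beta).
\end{equation}

\section{Building blocks and their action on geodesics}

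Besides $J$ we use the two reflections
\[
Q(z)=-\bar z,\qquad K(z)=\frac{1-\bar z}{1+\bar z}.
\]
All three are isometric involutions of $\HH$ that fix $i$. Both $J$ and $Q$
preserve $G_{tr}$ and $G_{pb}$, while $K$ interchanges them.

Put $\phi_n=J\tau^n$, so that $\phi_n(z)=-1/(z+2n)$. The generators in $w$
alternate, hence
\[
W=J^{e}\,\phi_{n_1}\cdots\phi_{n_k}\,J^{e'}=J^e\,S_1\cdots S_N\,J^{e'}
\]
with $e,e'\in\{0,1\}$, where $S_j$ is the product of the factors belonging to
$\mathfrak{s}_j$. Here $e=0$ if $w$ begins with $a_2^{\pm1}$. Thus
\eqref{distance} becomes
\begin{equation}\label{distance2}
\pi\Lambda({}_\alpha w_\beta)=\rho(G_\alpha,S_1\cdots S_N\,G_\beta).
\end{equation}
We have $K\phi_1=\tau K$, since both sides send $z$ to
$(\bar z+3)/(\bar z+1)$. So a syllable of degree $d$ with positive exponents
acts by
\begin{equation}\label{blocks}
S=J\tau^d\quad\text{(a power)},\qquad S=K\tau^dK\quad\text{(a run)}.
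\end{equation}
Changing the sign of the exponents replaces $S$ by $QSQ$.

For a geodesic $\gamma$ with endpoints $x,y$ put
\[
c_{tr}(\gamma)=\frac{|x+y|}{|x-y|},\qquad
c_{pb}(\gamma)=\frac{|xy-1|}{|x-y|}.
\]
For $y=\infty$ the values are $1$ and $|x|$. Substitution shows that $J$ and
$Q$ preserve these two numbers and that $K$ interchanges them. Their minimum
$m(\gamma)$ and their maximum $M(\gamma)$ are therefore invariant under $J$,
$Q$ and $K$. Moreover,
\begin{equation}\label{cosh}
\cosh\rho(G_\alpha,\gamma)=c_\alpha(\gamma)\qquad
\text{whenever } c_\alpha(\gamma)\ge1 .
\end{equation}
This formula is standard. To check it we may take $\alpha=tr$. If
$c_{tr}(\gamma)=1$, the two geodesics share an endpoint. If $c_{tr}(\gamma)>1$,
then $xy>0$, and after a dilation $xy=1$. Then $K$ maps the geodesics to
half-circles $|z|=1$ and $|z|=t$, and
$c_{tr}(\gamma)=c_{pb}(K\gamma)=\frac12(t+t^{-1})=\cosh\log t$.

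In particular, for $d\ge1$ the pair $(c_{tr},c_{pb})$ equals
\begin{equation}\label{base}
(1,\,2d)\ \text{ for }\tau^dG_{tr},\qquad
(2d,\,2d^2-1)\ \text{ for }\tau^dG_{pb}.
\end{equation}

The following lemma is the key to the lower bound.

\begin{lemm}\label{step}
Suppose that $d\ge2$ and the endpoints of $\gamma$ lie in $[-1,1]$, or that
$d\ge1$ and they lie in $[0,2]$. Then
\[
m(\tau^d\gamma)\ge(d+1)\,M(\gamma).
\]
\end{lemm}

\noindent{\bf Proof.} Translation leaves the denominator $|x-y|$ unchanged. It
replaces the numerators $|x+y|$ and $|xy-1|$ by
\[
p=x+y+4d,\qquad p'=(x+2d)(y+2d)-1 .
\]
In the first case the old numerators are at most $2$, while
$p\ge4d-2\ge2(d+1)$ and $p'\ge4d(d-1)\ge2(d+1)$.

In the second case put $t=x+y$. Then $0\le xy\le t\le4$, so the old numerators
are at most $\max(1,t)$. Both $p=t+4d$ and $p'\ge2dt+4d^2-1$ are at least
$(d+1)\max(1,t)$. \hfill$\Box$

\section{Arbitrary words. The lower and the upper bound}

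Fix a word $w$ with $N\ge1$ syllables, and fix $\beta$. Put
$\gamma_{N+1}=G_\beta$ and $\gamma_j=S_j\gamma_{j+1}$. Let
\[
I_j=\begin{cases}
[-\frac13,\frac13]&\text{if $\mathfrak{s}_j$ is a power,}\\[2pt]
[-1,0]&\text{if $\mathfrak{s}_j$ is a run with exponents $+1$,}\\[2pt]
[0,1]&\text{if $\mathfrak{s}_j$ is a run with exponents $-1$.}
\end{cases}
\]

\begin{lemm}\label{induction}
For $1\le j\le N$ the endpoints of $\gamma_j$ lie in $I_j$. Further,
\[
M(\gamma_N)\ge d_N+1,\qquad
m(\gamma_j)\ge(d_j+1)\,M(\gamma_{j+1})\quad\text{for } j<N .
\]
\end{lemm}

\noindent{\bf Proof.} We use downward induction on $j$. Changing the sign of
all exponents of $w$ applies $Q$ to all the geodesics and intervals. So we may
assume that $\mathfrak{s}_j$ has positive exponents. Let $d=d_j$. Put
$\gamma=\gamma_{j+1}$ if $\mathfrak{s}_j$ is a power and $\gamma=K\gamma_{j+1}$
if it is a run. By \eqref{blocks}, $\gamma_j$ equals $J\tau^d\gamma$ or
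$K\tau^d\gamma$, respectively. Hence it has the same $m$ and $M$ as
$\tau^d\gamma$.

If $j=N$, then $\gamma$ is $G_{tr}$ or $G_{pb}$, and \eqref{base} gives
$M(\gamma_N)\ge2d\ge d+1$.

Let $j<N$. If $\mathfrak{s}_j$ is a power, then $d\ge2$ and the endpoints of
$\gamma$ lie in $I_{j+1}\subset[-1,1]$. If $\mathfrak{s}_j$ is a run, then by
its maximality $\mathfrak{s}_{j+1}$ is not a run with exponents $+1$. So
$I_{j+1}\subset[-\frac13,1]$, and the endpoints of $\gamma$ lie in
$K[-\frac13,1]=[0,2]$. In both cases Lemma \ref{step} gives the required
inequality.

In every case the endpoints of $\tau^d\gamma$ lie in $[2d-1,\infty]$. Since
$J[3,\infty]=[-\frac13,0]$ and $K[1,\infty]=[-1,0]$, those of $\gamma_j$ lie in
$I_j$. \hfill$\Box$

\medskip
\noindent{\bf Proof of the lower bound in Theorems \ref{thm1} and $1'$, and the
exceptional cases.} If $N=0$, the distance in \eqref{distance} vanishes, because
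both geodesics contain $i$. So do $\LL_0(w)$ and $\LL(w)$.

Let $N=1$ and $d=d_1$. By \eqref{distance2}--\eqref{base} the number
$\cosh\big(\pi\Lambda({}_\alpha w_\beta)\big)$ has the following values:
\[
\begin{array}{c|ccc}
&\ \alpha=\beta=tr\ &\ \alpha\ne\beta\ &\ \alpha=\beta=pb\ \\ \hline
\text{power}&1&2d&2d^2-1\\
\text{run}&2d^2-1&2d&1
\end{array}
\]
The value is $1$ exactly in the exceptional cases. In all other cases it is at
least $d+1$, which gives $\pi\Lambda({}_\alpha w_\beta)\ge\log(d+1)$.

If $N\ge2$, Lemma \ref{induction} and the inequality $M\ge m$ give
\[
c_\alpha(\gamma_1)\ge m(\gamma_1)\ge\prod_{j=1}^N(d_j+1).
\]
By \eqref{distance2} and \eqref{cosh} the left-hand side is
$\cosh\big(\pi\Lambda({}_\alpha w_\beta)\big)$. Hence
$\pi\Lambda({}_\alpha w_\beta)\ge\LL_0(w)$. \hfill$\Box$

\medskip
\noindent{\bf Proof of the upper bound in Theorems \ref{thm1} and $1'$.}
Since $J$, $Q$ and $K$ fix $i$, \eqref{blocks} gives
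$\rho(i,S_j(i))=\rho(i,i+2d_j)$. Also
\[
e^{\rho(i,i+2d)}<2\cosh\rho(i,i+2d)=4d^2+2<(4d-1)^2\qquad(d\ge1).
\]
By \eqref{distance} and the triangle inequality,
\begin{equation}\label{upper}
\pi\Lambda({}_\alpha w_\beta)\le\rho(i,W(i))
\le\sum_{j=1}^N\rho(i,S_j(i))\le2\LL(w).
\end{equation}
This proves Theorem $1'$ and, by Lemma \ref{reduction}, Theorem \ref{thm1}.
\hfill$\Box$

\medskip
\noindent{\bf Remark.} Letting $d\to\infty$ in the table shows that neither of
the factors $1$ and $2$ in Theorem $1'$ can be improved.

\section{Conjugacy classes and arbitrary $3$-braids}

\noindent{\bf Proof of Theorem \ref{thm2}.} After conjugation we may write
$b=(\Delta_3^{2n},w)$, where $w$ is one of the listed exceptions or is
cyclically syllable reduced. An annulus $A$ has a holomorphic mapping in the
class $\hat b$ if and only if it has a holomorphic mapping $g:A\to X$ in the
free homotopy class of $w$. For one direction, lift to $C_3(\C)$, which is
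possible since $b$ is pure. For the other, take
$\zeta\mapsto\zeta^n\{-1,g(\zeta),1\}$.

Let
\[
\ell=\inf_{z\in\HH}\rho(z,W(z))=\lim_{\nu\to\infty}\frac1\nu\,\rho(i,W^\nu(i))
\]
be the translation length of $W$. The core circle of an annulus with
$\lambda(A)>0$ has hyperbolic length $\pi\lambda(A)$. So the Schwarz--Pick
lemma for $g$ gives $\ell\le\pi\lambda(A)$. By passing to smaller annuli we get
the same when $\lambda(A)=0$. Equality is attained by
$\HH/\langle W\rangle\to X$, or by a constant mapping if $W$ is the identity.
Thus $\pi\Lambda(\hat b)=\ell$ (compare \cite[Section 2]{BE}).

The transformations $\tau$, $J\tau J$ and $J\tau J\tau=K\tau^2K$ are parabolic,
so $\ell=0$ in the exceptional cases. Otherwise apply Theorem $1'$ with
$\alpha\ne\beta$, and \eqref{upper}, to $w^\nu$. We obtain
\[
\nu\,\LL_0(w)\le\rho(i,W^\nu(i))\le2\nu\,\LL(w).
\]
Divide by $\nu$ and let $\nu\to\infty$. \hfill$\Box$

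\medskip
\noindent{\bf Proof of Theorem \ref{thm3}.} Multiplying a representing mapping
by $e^{\pm\pi\zeta/\mathsf{a}}$ replaces $b$ by $b\Delta_3^{\pm1}$ (as in
\cite[Lemma 1]{Jo}). Multiplying it by $-1$ interchanges $\sigma_1$ and
$\sigma_2$. So we may assume $l=0$ and $j=1$. For even $k$ Theorem \ref{thm1}
applies. Let $k$ be odd and $\varepsilon=\operatorname{sgn}k$.

The class $b_{tr}$ contains the path $\{-1,g(t),1\}$ in which $g$ first moves
from $-2$ to $0$, turning around $-1$ through the angle $\varepsilon\pi$, and
then follows the loop $w$. The path $g$ lifts under $P$ to a path that starts
on the geodesic $G=\{\re z=-\varepsilon\}$, passes through $i$ and ends at
$W(i)$. Here $G$ is a component of $P^{-1}((-\infty,-1))$. Argue as for Lemma
\ref{reduction} and \eqref{distance}, now with the lower side of the rectangle
in the component $\R\times\R_{>0}\times(-\infty,-1)$. This gives
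\[
\pi\Lambda_{tr}(b)=\rho(G,WG_{tr}).
\]

If $b_1$ is empty, both geodesics are vertical lines and the distance is $0$.
Otherwise the word of $b_1$ begins with $a_2^{\pm1}$. By Lemma \ref{induction},
applied to this word, the endpoints of $WG_{tr}$ lie in $q(k)+[-1,1]$. If
$|k|=1$, every path from $G$ to $WG_{tr}$ meets $G_{pb}$. If $|k|\ge3$, every
such path meets $G_{tr}$, and $w$ is not $tr$-exceptional. In both cases
\eqref{distance} and Theorem $1'$ give
$\pi\Lambda_{tr}(b)\ge\LL_0(w)\ge\frac12\LL(w)$.

Finally, $\rho(G,i)\le1<\log3\le\LL(w)$. Together with \eqref{upper} this gives
$\pi\Lambda_{tr}(b)\le\rho(G,i)+\rho(i,W(i))\le3\LL(w)$. \hfill$\Box$

\begin{thebibliography}{9}

\bibitem{BPS} {\sc Bergeron}, M., {\sc Pinsky}, T., and {\sc Silberman}, L.,
An upper bound for the volumes of complements of periodic geodesics,
arXiv:1412.2446.

\bibitem{BE} {\sc Bergweiler}, W., and {\sc Eremenko}, A.,
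Goldberg's constants, arXiv:1111.2296.

\bibitem{Jo1} {\sc J\"oricke}, B., Braids, conformal module and entropy,
arXiv:1412.7000.

\bibitem{Jo3} {\sc J\"oricke}, B., Fundamental groups, slalom curves and
extremal length, {\it Operator Theory: Advances and Applications} {\bf 261},
Birkh\"auser, 2018, 307--315; arXiv:1703.05154.

\bibitem{Jo} {\sc J\"oricke}, B., Fundamental groups, 3-braids, and effective
estimates of invariants, arXiv:1712.10307.

\bibitem{Jo2} {\sc J\"oricke}, B., Conformal invariants of 3-braids and
counting functions, {\it Ann. Fac. Sci. Toulouse Math.} (6) {\bf 31} (2022),
1323--1341; arXiv:2001.05382.

\bibitem{KLL} {\sc Kim}, J., {\sc Lee}, S.~B., and {\sc Lim}, S.,
Extreme value theorem for geodesic flow on the quotient of the theta group,
arXiv:2603.07649.

\end{thebibliography}
\end{document}
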